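\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Sharp dimension of the singular set for solutions of the $p(x)$-Laplace equation under Zhikov's non-logarithmic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest possible dimension of the set of discontinuities of a bounded solution to
$$
{\rm div}\big(|\nabla u|^{p(x)-2}\nabla u\big)=0,\qquad p(x)\geqslant p,\qquad
|p(x)-p(y)|\leqslant L\,\frac{\log\log\frac1{|x-y|}}{\log\frac1{|x-y|}},
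$$
where $1<p<n$. For $n\geqslant3$ it equals $n-p$, however small $L>0$ is. For $n=2$ the supremum of the dimensions is $\frac{(2-p)L}{(p-1)(p-L)}$ if $L<p-1$, and $2-p$ otherwise.
\end{abstract}

\section{Introduction and main results}

Throughout the paper $\Omega\subset\mathbb R^n$, $n\geqslant 2$, is a bounded domain. We study the equation
\begin{equation}\label{1.1}
{\rm div}\,\mathbf A(x,\nabla u)=0,\quad x\in\Omega,
\end{equation}
with a Carath\'eodory function $\mathbf A$ such that
\begin{equation}\label{1.2}
\mathbf A(x,\xi)\,\xi\geqslant K_1|\xi|^{p(x)},\qquad |\mathbf A(x,\xi)|\leqslant K_2|\xi|^{p(x)-1},\qquad 1<p\leqslant p(x)\leqslant q<\infty,
\end{equation}
where $K_1,K_2>0$. The model case is the $p(x)$-Laplace equation, $\mathbf A=|\xi|^{p(x)-2}\xi$. The exponent is subject to Zhikov's non-logarithmic condition: for some $L>0$ and all sufficiently small $|x-y|$,
\begin{equation}\label{1.3}
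|p(x)-p(y)|\leqslant L\,\frac{\log\log\frac1{|x-y|}}{\log\frac1{|x-y|}}.
\end{equation}
Our purpose is to determine how much continuity of solutions this condition guarantees.

We first recall what is known. If the factor $\log\log$ is omitted from \eqref{1.3}, one obtains the logarithmic condition of Zhikov \cite{Z95}, under which solutions are H\"older continuous \cite{A97,FZ}. Zhikov \cite{Z04} showed that \eqref{1.3} with $L<p/n$ still implies the density of smooth functions in $W^{1,p(x)}(\Omega)$, so there is no Lavrentiev gap. Zhikov and Pastukhova \cite{ZP} obtained improved integrability of the gradient under a condition of the same form. Continuity of solutions has been proved under the stronger assumption
\begin{equation}\label{1.4}
|p(x)-p(y)|\leqslant L\,\frac{\log\log\log\frac1{|x-y|}}{\log\frac1{|x-y|}}
\end{equation}
with small $L$. This is due to Alkhutov and Krasheninnikova \cite{AK}; see \cite{AS,SV} for extensions. Skrypnik and Yevgenieva \cite{SY} reached the modulus \eqref{1.3} for the particular exponent $p+L\log\log\frac1{|x-x_0|}/\log\frac1{|x-x_0|}$, for which they proved continuity and Harnack's inequality at $x_0$.

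In the opposite direction, Fonseca, Mal\'y and Mingione \cite{FMM} constructed scalar double phase minimizers with fractal singular sets. Balci, Diening and Surnachev \cite[Theorem 4]{BDS2} obtained a singular set of dimension $n-p_0$ for the $p(x)$-Laplacian, where $p_0$ is the value of the exponent on that set. Their exponent has a modulus of the form \eqref{1.3} with a constant larger than $p_0/2$, which is outside Zhikov's range. Their method is the one that produces a Lavrentiev gap in \cite{BDS1}. For linear equations with anisotropic coefficients and $n\geqslant3$, Guerra \cite{G} recently constructed a solution that is discontinuous at one point, with ellipticity ratio of order $(\log\log\frac1{|x|})^2$.

As in \cite{SY}, let $W(\Omega)$ consist of the functions $u\in W^{1,1}(\Omega)$ with $|\nabla u|^{p(x)}\in L^1(\Omega)$, and let $W_0(\Omega)=W(\Omega)\cap W^{1,1}_0(\Omega)$.

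\begin{definition}
{\rm A function $u\in W(\Omega)\cap L^\infty(\Omega)$ is a bounded weak solution of \eqref{1.1} if
\begin{equation}\label{1.5}
\int_\Omega \mathbf A(x,\nabla u)\,\nabla\varphi\,dx=0\quad\text{for all }\varphi\in W_0(\Omega).
\end{equation}
We put $u^*(x)=\lim\limits_{r\to0}\esssup\limits_{B_r(x)}u$, $\ u_*(x)=\lim\limits_{r\to0}\essinf\limits_{B_r(x)}u$, and
$$
\Sigma_\varepsilon=\{u^*-u_*\geqslant\varepsilon\},\qquad \Sing u=\bigcup_{\varepsilon>0}\Sigma_\varepsilon .
$$}
\end{definition}

The function $u^*$ is upper semicontinuous and $u_*$ is lower semicontinuous, so $\Sigma_\varepsilon$ is closed in $\Omega$. For $1<p<n$ and $L>0$ set
\begin{equation}\label{1.6}
d(n,p,L)=\begin{cases}\dfrac{(2-p)\,L}{(p-1)(p-L)}&\text{if } n=2\text{ and }L<p-1,\\[3mm] n-p&\text{otherwise.}\end{cases}
\end{equation}
Our first result is a partial regularity theorem.

\begin{theorem}\label{th1}
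Let $1<p<n$, let \eqref{1.2}, \eqref{1.3} hold, and let $u$ be a bounded weak solution of \eqref{1.1}. Then for every $\varepsilon>0$ each compact subset of $\Sigma_\varepsilon$ has upper box dimension at most $d(n,p,L)$. In particular,
$$\dim_{\mathcal H}\Sing u\leqslant d(n,p,L).$$
\end{theorem}

The next two theorems show that this bound cannot be lowered for any values of the parameters.

\begin{theorem}\label{th2}
Let $n=2$, $1<p<2$, $L>0$ and $0<s<d(2,p,L)$. There exist a rectangle $\Omega$, an exponent $p(x)\geqslant p$ satisfying \eqref{1.3}, and a bounded weak solution $u$ of the $p(x)$-Laplace equation in $\Omega$ such that $\Sing u$ is a Cantor set of Hausdorff dimension $s$.
\end{theorem}

\begin{theorem}\label{th3}
Let $n\geqslant3$, $1<p<n$ and $L>p$. There exist a rectangular box $\Omega$, an exponent $p(x)\geqslant p$ satisfying \eqref{1.4}, and a bounded weak solution $u$ of the $p(x)$-Laplace equation in $\Omega$ such that $\Sing u$ is a Cantor set of Hausdorff dimension $n-p$.
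\end{theorem}

Condition \eqref{1.4} implies \eqref{1.3} with every positive constant. Hence, for all $n\geqslant2$, $1<p<n$ and $L>0$, \emph{the supremum of $\dim_{\mathcal H}\Sing u$ over all exponents $p(x)\geqslant p$ satisfying \eqref{1.3} and all bounded solutions equals $d(n,p,L)$.}

Let us describe the approach. At the scale $R=e^{-\tau}$ the equation behaves like a $p$-Laplace equation with a weight of contrast $\Lambda=\tau^L$. Suppose that a disk of radius $R$ in the plane contains $N$ singular points at mutual distances at least $r$, and that near each of them $u$ comes within $\delta$ of its supremum. By the maximum principle, each of these points is joined to the boundary by a ridge and by a valley of $u$. The ridges and valleys cut the disk into faces. Only about $\Lambda^{1/p}$ faces can open onto the boundary. A topological argument shows that each further singular point sends a flux of order $r^{2-p}$ through the closed faces, and this flux must cross a level just below the supremum. We obtain
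$$
N\leqslant\gamma\Lambda^{1/p}+\gamma\Lambda\,\delta^{p-1}(R/r)^{2-p}.
$$
Since $u$ is bounded, $\delta$ is not much larger than $1/\tau$ at most scales. Balancing the two terms gives \eqref{1.6}. The use of the maximum principle on circles is classical in the plane (see e.g. \cite{OZ}), but there it yields continuity from quadratic energy bounds, which are not available for $p<2$.

In the examples we design only the exponent and then estimate the minimizer of the energy. A region adjacent to the singular set is shielded by many nested layers in which the exponent is alternately raised and equal to $p$. Each layer reduces the enclosed energy, by a form of Widman's hole-filling argument \cite{W}. In the plane the layers must run side by side, and there is room for only $\Lambda^{1/p}$ bundles of them. For $n\geqslant3$ one perforated layer can shield a whole cluster of singular points. This last construction is an isotropic counterpart of the exponential decay found in \cite{G}. Our boundary datum is the competitor of \cite{Z95,BDS1}.

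\begin{remark}
{\rm Theorems \ref{th2} and \ref{th3} cover Zhikov's range $L<p/n$. In the plane $p-1<p/2$, so every dimension below $2-p$ already occurs in this range. Thus the large singular sets of \cite{FMM,BDS2} do not require a Lavrentiev gap. The results of \cite{SY} do not extend to general exponents satisfying \eqref{1.3}, because a Harnack inequality with a constant independent of the radius implies continuity. On the other hand, in the plane \eqref{1.4} with any $L$ forces $\dim_{\mathcal H}\Sing u=0$. We do not decide whether the supremum is attained when $n=2$.}
\end{remark}

Sections 2 and 3 contain the proof of Theorem \ref{th1}, and Sections 4 and 5 contain the constructions.

\section{Auxiliary propositions, the bound $n-p$}

In Sections 2 and 3 the positive constants $\gamma$ and $c$ depend only on $n,p,q,K_1,K_2,\|u\|_\infty$, $\varepsilon$ and other fixed parameters. They may change from line to line. We write $X\asymp Y$ if $cY\leqslant X\leqslant\gamma Y$. By $p_+$ and $p_-$ we denote the supremum and the infimum of $p(x)$ over the ball under consideration.

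Let $\varphi\in W(\Omega)$, $0\leqslant\varphi\leqslant1$, and let $v$ be one of the functions $u-k$, $(u-k)_\pm$. If $v\varphi^q\in W_0(\Omega)$, then \eqref{1.5} and Young's inequality give
\begin{equation}\label{2.1}
\int|\nabla v|^{p(x)}\varphi^q\,dx\leqslant\gamma\int\big(|v|\,|\nabla\varphi|\big)^{p(x)}dx ,
\end{equation}
with $\gamma=\gamma(p,q,K_1,K_2)$. We shall also use that a compact set $E$ with $\mathcal H^{n-1}(E)=0$ is \emph{removable}: a bounded function which is locally $W^{1,1}$ off $E$ and has an integrable gradient is locally $W^{1,1}$ across $E$. Indeed, almost every line parallel to a coordinate axis misses $E$.

\begin{lemma}\label{l2.1}
Let $p(x)$ be continuous and $p\leqslant n$. Then every compact subset of $\Sigma_\varepsilon$ has upper box dimension at most $n-p$.
\end{lemma}

\begin{proof}
Consider a small ball $B_r=B_r(x_0)$. Let $\bar u$ be the mean of $u$ over $B_r$, and let $\omega=p_+-p_-$. Put
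$$k_j=\bar u+\tfrac\varepsilon8+\tfrac\varepsilon4(1-2^{-j}),\qquad r_j=\tfrac r2(1+2^{-j}),\qquad A_j=B_{r_j}\cap\{u>k_j\},$$
and let $\zeta_j$ be the usual cut-off function between $B_{r_{j+1}}$ and $B_{r_j}$. From \eqref{2.1} and the inequality $t\leqslant r^{-1}+r^{p_--1}t^{p(x)}$ we get
$$\int\big|\nabla\big((u-k_j)_+\zeta_j^q\big)\big|\,dx\leqslant\gamma2^{jq}r^{-1-\omega}|A_j|.$$
By the Sobolev inequality in $W_0^{1,1}$, the numbers $y_j=r^{-n}|A_j|$ satisfy $y_{j+1}\leqslant\gamma2^{j(q+1)}r^{-\omega}y_j^{1+1/n}$. Hence $y_0\leqslant c\,r^{n\omega}$ implies $u\leqslant\bar u+3\varepsilon/8$ in $B_{r/2}$ (see \cite{LU}). The same applies to $-u$. By the Poincar\'e inequality, $y_0\leqslant\gamma r^{p-n}\int_{B_r}|\nabla u|^pdx$. Therefore
$$\int_{B_r(x_0)}|\nabla u|^p\,dx\geqslant c\,r^{n-p+n\omega}\quad\text{for }x_0\in\Sigma_\varepsilon .$$
On a compact set $\omega\to0$ uniformly as $r\to0$. So the number of disjoint balls of radius $r$ centred in this set is at most $r^{-(n-p)-o(1)}$.
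\end{proof}

This proves Theorem \ref{th1} except when $n=2$ and $L<p-1$. For that case we need the maximum principle in the following form.

\begin{lemma}\label{l2.2}
{\rm(i)} Let $G\Subset\Omega$ be open and let $E$ be compact with $\mathcal H^{n-1}(E)=0$. If $u^*\leqslant t$ on $\partial G\setminus E$, then $u^*\leqslant t$ in $G$.

{\rm(ii)} Let $D\subset\Omega$ be a closed ball, $x\in D$ and $u^*(x)>t$. Then $x$ is joined to $\partial D$ by a continuum contained in $D\cap\{u^*\geqslant t\}$.

The symmetric statements hold for $u_*$.
\end{lemma}

\begin{proof}
(i) For $\eta>0$ the function $v=(u-t-\eta)_+\mathbf 1_G$ vanishes near each point of $\partial G\setminus E$. Since $E$ is removable, $v\in W_0(\Omega)$. Testing \eqref{1.5} by $v$ gives $v=0$.

(ii) Suppose that the component of the compact set $D\cap\{u^*\geqslant t\}$ containing $x$ misses $\partial D$. Then it has an open neighbourhood $G\subset D$ whose boundary misses $\{u^*\geqslant t\}$. This contradicts (i).
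\end{proof}

\section{The singular set in the plane, proof of Theorem \ref{th1}}

In this section $n=2$ and $L<p-1$. The statement is local. Near a point where $p(x)\geqslant2$ it follows from Lemma \ref{l2.1} with $2-d(2,p,L)$ in place of $p$. We may therefore assume that $q<2$. By Lemma \ref{l2.1}, all the sets $\Sigma_\delta$ have zero length.

\subsection{A topological lemma}

\begin{lemma}\label{l3.1}
Let $D$ be a closed disk, let $a,b\in\partial D$, and let a compact set $X\subset D\setminus\{a,b\}$ separate $a$ from $b$ in $D$. Then $X$ contains a continuum $X'$ with points $z,z'$ on different arcs of $\partial D\setminus\{a,b\}$. Suppose further that $Z\subset D$ is a continuum containing $a,b$, and that $Y\subset\mathbb R^2\setminus Z$ is a continuum containing $z,z'$. Then $X'\cup Y$ separates $a$ from $b$ in $\mathbb R^2$.
\end{lemma}

\begin{proof}
We use two classical facts (see \cite{K}). First, since the disk is unicoherent, some component $X'$ of $X$ separates $a$ from $b$ in $D$. It must meet both arcs. Second, by Eilenberg's criterion, a compact set not containing $a,b$ fails to separate them in the plane if and only if $g(\zeta)=(\zeta-a)/(\zeta-b)$ has a continuous logarithm on it.

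Let $\sigma$ be an arc from $z$ to $z'$ that lies outside $D$ except for its ends. The function $g$ has a continuous logarithm on $Y\cup\sigma$, because $Z$ joins $a$ to $b$ off this set. It also has one on the convex set $D\setminus\{a,b\}$. On a connected set, the increment of a logarithm between $z$ and $z'$ does not depend on the branch. So if $g$ had a logarithm on $X'\cup Y$, the increments along $\sigma$, $Y$, $X'$ and the chord $[z,z']$ would all agree. This is impossible, since the Jordan curve $\sigma\cup[z,z']$ surrounds exactly one of the points $a,b$.
\end{proof}

\subsection{Counting singular points}

Fix $\varepsilon\in(0,1)$ and put $\kappa=\varepsilon/10$. Let $B_{4R}=B_{4R}(x_0)\Subset\Omega$, let $p_\pm$ refer to this disk, and set
$$\mu=\esssup_{B_{4R}}u,\qquad\Lambda=R^{-(p_+-p_-)}.$$

\begin{lemma}\label{l3.2}
There are $\gamma,c_0>0$ with the following property. Let $R$ be small, $R\leqslant\delta\leqslant\kappa/6$, $0<r<R$ and $\varrho^{2-p_+}\leqslant c_0r^{2-p_-}$. Suppose that the points $x_1,\dots,x_N\in\Sigma_\varepsilon\cap\overline B_R$ satisfy $|x_i-x_j|>2r$ for $i\neq j$, and
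$$\esssup_{B_\varrho(x_i)}u>\mu-\delta\quad\text{for all }i.$$
Then
\begin{equation}\label{3.1}
N\leqslant\gamma\Lambda^{1/p}+\gamma\Lambda\,\delta^{p-1}(R/r)^{2-p}.
\end{equation}
\end{lemma}

\begin{proof}
If $c_0$ is small, then $6\varrho<r$. Put $E=\Sigma_\delta\cap\overline B_{3R}$, $P=\bigcup_i\overline B_\varrho(x_i)$, and define subsets of $B_{3R}$ by
\begin{gather*}
O=\{u_*>\mu-8\kappa,\ u^*<\mu-2\delta\}\setminus P,\\
S=\{u^*\geqslant\mu-6\kappa,\ u_*\leqslant\mu-5\delta\},\qquad X=\{u_*\leqslant\mu-3\kappa\leqslant u^*\}.
\end{gather*}
The set $O$ is open, and $X\subset S$ are closed in $B_{3R}$. Since $u^*-u_*<\delta$ off $E$, we have $S\setminus(E\cup P)\subset O$.

Call a circle in $B_{3R}\setminus P$ \emph{regular} if it misses $E$, and the precise representative of $u$ is absolutely continuous on it with derivative bounded by $|\nabla u|$. For a fixed centre, almost all circles in $B_{3R}\setminus P$ are regular. On a regular circle $u_*\leqslant u\leqslant u^*$, and therefore
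\begin{equation}\label{3.2}
\mu-6\kappa-\delta<u<\mu-4\delta\ \text{ on }S,\qquad u>\mu-3\delta\ \text{ or }\ u<\mu-8\kappa+\delta\ \text{ off }O.
\end{equation}

\emph{Step 1. Outer faces.} Let $v=(u-\mu+6\delta)_+\leqslant6\delta$. By \eqref{2.1},
\begin{equation}\label{3.3}
\int_{B_{3R}}|\nabla v|^{p(x)}dx\leqslant\gamma R^2(\delta/R)^{p_+},\qquad\int_{B_{3R}}|\nabla u|^{p(x)}dx\leqslant\gamma R^{2-p_+}.
\end{equation}
H\"older's inequality with the exponent $p_-$ gives $\int_{B_{3R}}(\delta^{-1}|\nabla v|+|\nabla u|)\,dx\leqslant\gamma R\Lambda^{1/p}$. Hence there is a regular circle $\partial B_\rho$, $2R<\rho<3R$, with
$$\int_{\partial B_\rho}\big(\delta^{-1}|\nabla v|+|\nabla u|\big)\,d\mathcal H^1\leqslant\gamma\Lambda^{1/p}.$$
The components of $O\cap\overline B_\rho$ will be called \emph{faces}. They are relatively open in $\overline B_\rho$ and path connected. A face is \emph{outer} if it meets $S\cap\partial B_\rho$. Unless $\partial B_\rho\subset O$, every outer face contains an arc of $\partial B_\rho$ leading from a point of $S$ to a point outside $O$. By \eqref{3.2}, along this arc either $v$ changes by at least $\delta$ or $u$ changes by at least $\kappa$. These arcs are disjoint, so there are at most $\gamma\Lambda^{1/p}$ outer faces.

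\emph{Step 2. The flux through the other faces.} Let $F$ be the union of the faces that are not outer. Let $T$ be the continuous piecewise linear function which vanishes outside $(\mu-6\kappa,\mu-5\delta)$, equals $1$ on $[\mu-\kappa,\mu-6\delta]$, and is linear on the two remaining intervals. Let $0\leqslant\zeta\leqslant1$ vanish on $\bigcup B_{2\varrho}(x_i)$, equal $1$ off $\bigcup B_{3\varrho}(x_i)$, and satisfy $|\nabla\zeta|\leqslant1/\varrho$.

We claim that $\varphi=T(u)\,\zeta\,\mathbf 1_F$ belongs to $W_0(\Omega)$. It vanishes near every point that lies outside $S\cap\overline B_\rho$, in $P$, or in an outer face. Any other point of $\Omega\setminus E$ lies in $S\cap F$, hence not on $\partial B_\rho$, and near it $\varphi=T(u)\zeta$. Since $E$ is removable, the claim follows, and $\nabla\varphi=\mathbf 1_F\nabla(T(u)\zeta)$.

We test \eqref{1.5} by $\varphi$. The term where $T'<0$ is estimated by \eqref{3.3}. For the term with $\nabla\zeta$, Young's inequality and \eqref{2.1} give
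$\varrho^{-1}\int_{B_{3\varrho}(x_i)}|\nabla u|^{p(x)-1}dx\leqslant\gamma\varrho^{2-p_+}$. Writing $F'=F\cap\{\mu-6\kappa<u<\mu-\kappa\}$, we obtain
\begin{equation}\label{3.4}
\int_{F'}|\nabla u|^{p(x)}\zeta\,dx\leqslant\gamma\,\delta^{p_+-1}R^{2-p_+}+\gamma N\varrho^{2-p_+}.
\end{equation}

\emph{Step 3. Points of the first kind.} Let $D=\overline B_s(x_i)$, $r/2<s<r$. We have $u_*(x_i)\leqslant\mu-10\kappa$, and $u^*>\mu-\delta$ at some point of $B_\varrho(x_i)$. By Lemma \ref{l2.2}(ii) there are continua in $D\cap\{u^*\geqslant\mu-\delta\}$ and in $D\cap\{u_*\leqslant\mu-9\kappa\}$ which join $B_\varrho(x_i)$ to points $a_i\in\partial D$ and $b_i\in\partial D$, respectively. Together with $\overline B_\varrho(x_i)$ they form a continuum $Z_i\subset D\setminus O$.

We say that $x_i$ is of the \emph{first kind} if every regular circle $\partial B_s(x_i)$, $r/2<s<r$, meets $X\cap F$. Let $N_1$ be the number of such points. Follow such a circle from a point of $X\cap F$, where $|u-\mu+3\kappa|<\delta$, until it first leaves $O$. This must happen because $a_i\notin O$. The arc lies in $F$, and by \eqref{3.2} the integral of $|\nabla u|$ over its intersection with $F'$ is at least $\kappa$. Integration in $s$ gives
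$$\int_{F'\cap\{r/2<|x-x_i|<r\}}|\nabla u|\,dx\geqslant\kappa r/2.$$
Apply the inequality $t\leqslant\lambda+\lambda^{1-p_-}t^{p(x)}$ with $\lambda=\kappa/(4\pi r)\geqslant1$. It shows that the integral of $|\nabla u|^{p(x)}$ over the same set is at least $c\,r^{2-p_-}$. These sets are disjoint for different $i$, and $\zeta=1$ on them. If $c_0$ is small enough, \eqref{3.4} yields
\begin{equation}\label{3.5}
N_1\leqslant\tfrac12N+\gamma\Lambda\,\delta^{p-1}(R/r)^{2-p}.
\end{equation}

\emph{Step 4. The remaining points.} For each remaining $i$ choose $D_i=\overline B_s(x_i)$, $r/2<s<r$, such that $\partial D_i$ is regular and misses $X\cap F$. Then $X\cap\partial D_i$ is contained in outer faces. Take $a_i,b_i,Z_i$ for this disk as in Step 3. Since $a_i,b_i\notin E$, we have $u_*(a_i)>\mu-3\kappa>u^*(b_i)$. The complement of $X$ is the disjoint union of the open sets $\{u_*>\mu-3\kappa\}$ and $\{u^*<\mu-3\kappa\}$. So $X\cap D_i$ separates $a_i$ from $b_i$ in $D_i$. Lemma \ref{l3.1} provides a continuum $X_i\subset X\cap D_i$ and points $z_i,z_i'\in X_i\cap\partial D_i$.

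Form a graph whose vertices are the outer faces, and in which the edge $i$ joins the faces containing $z_i$ and $z_i'$. We claim that it has no loops or cycles. Suppose that the edge $i$ belongs to one. Then $z_i$ and $z_i'$ are joined by a continuum $Y$ made of paths in faces and of sets $X_j$, $j\neq i$. The faces and the disks $D_j$, $j\ne i$, miss $Z_i$. By Lemma \ref{l3.1}, one of the points $a_i,b_i$ lies in a bounded component $G$ of $\mathbb R^2\setminus(X_i\cup Y)$. Clearly $G\subset\overline B_\rho$ and $\partial G\subset X\cup O$. Thus
$$\mu-8\kappa\leqslant u_*\leqslant u^*\leqslant\mu-2\delta\quad\text{on }\partial G\setminus E.$$
By Lemma \ref{l2.2}(i) the same holds in $G$. This contradicts $u^*(a_i)\geqslant\mu-\delta$ or $u_*(b_i)\leqslant\mu-9\kappa$.

The graph is therefore a forest, and $N-N_1\leqslant\gamma\Lambda^{1/p}$ by Step 1. Together with \eqref{3.5} this gives \eqref{3.1}.
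\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Let $E_0\subset\Sigma_\varepsilon$ be compact. Fix $\beta\in(L/p,1)$ and put
$$\sigma=\frac{(p-1)(\beta-L/p)}{2-p}>0.$$
Starting from a small $R_0$, define
$$\tau_k=\log\frac1{R_k},\qquad R_{k+1}=R_k\tau_k^{-\sigma},\qquad\delta_k=\tau_k^{-\beta}.$$
Then $\tau_{k+1}=\tau_k+\sigma\log\tau_k$, so $k=o(\tau_k)$ and $\tau_{k+1}/\tau_k\to1$. We shall apply Lemma \ref{l3.2} with
$$R=R_k,\qquad r=R_{k+1}/3,\qquad\delta=\delta_k,\qquad\varrho=R_{k+m},$$
where $m$ is a fixed integer with $(m-1)\sigma(2-q)>L$. By \eqref{1.3}, both $\Lambda$ and $r^{-(p_+-p_-)}$ are at most $\gamma\tau_k^L$. Hence $\varrho^{2-p_+}\leqslant c_0r^{2-p_-}$ for small $R_0$. By the choice of $\sigma$, the right-hand side of \eqref{3.1} is at most $\gamma\tau_k^{L/p}$.

For $x\in E_0$ let $\mu_k(x)$ be the essential supremum of $u$ over $B_{R_k}(x)$. Call an index $k\geqslant1$ \emph{bad} for $x$ if $\mu_{k-1}(x)-\mu_{k+m}(x)\geqslant\delta_k$. The sum of these differences over all $k$ is at most $2(m+1)\|u\|_\infty$. So at most $\gamma\tau_K^\beta$ of the indices $1,\dots,K$ are bad for $x$.

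Split $E_0$ into at most $2^K$ classes according to the set of bad indices in $\{1,\dots,K\}$. Consider the part of one class that lies in a disk $\overline B_{R_k}(x_0)$, $x_0\in E_0$. It can always be covered by $\gamma\tau_k^{2\sigma}$ disks of radius $R_{k+1}$ centred in $E_0$. If $k$ is not bad for this class, then $\gamma\tau_k^{L/p}$ disks suffice. Indeed, Lemma \ref{l3.2} applies to a maximal $2r$-separated subset $\{x_i\}$, because $B_{4R_k}(x_0)\subset B_{R_{k-1}}(x_i)$. Since $\sigma\sum_{k\leqslant K}\log\tau_k\leqslant\tau_{K+1}$, the set $E_0$ is covered by $\mathcal N$ disks of radius $R_{K+1}$, where
$$\log\mathcal N\leqslant\gamma K+\frac L{p\sigma}\,\tau_{K+1}+\gamma\tau_K^\beta\log\tau_K=\Big(\frac L{p\sigma}+o(1)\Big)\log\frac1{R_{K+1}}.$$
Thus the upper box dimension of $E_0$ is at most
$$\frac L{p\sigma}=\frac{(2-p)L}{(p-1)(\beta p-L)}.$$
Letting $\beta\to1$ completes the proof of Theorem \ref{th1}.

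\section{Singular solutions in the plane, proof of Theorem \ref{th2}}

\subsection{The general scheme}\label{s4.1}

This subsection applies to all $n\geqslant2$. Write $x=(y,h)\in\mathbb R^{n-1}\times\mathbb R$. We work in a strip $|h|<h_0$ with $h_0$ small. Let $K_0\subset[0,1]^{n-1}$ be a Cantor set of measure zero, and let $K=K_0\times\{0\}$. Let $\delta(y)$ be a fixed positive multiple of the distance from $y$ to $K_0$ in the maximum norm. Put
$$\tau=\log\frac1{|h|},\qquad\theta=\log\frac{|h|}{\delta(y)},\qquad\chi(t)=\min(1,t_+).$$
Our sets $K_0$ will satisfy
\begin{equation}\label{4.1}
\int_{\{\theta>-3,\ |h|<h_0\}}|h|^{-p}\,dx<\infty .
\end{equation}
The exponents will have the form
\begin{equation}\label{4.2}
p(x)=p+\omega(\tau)\,g(x),\qquad\omega(\tau)=L_0\frac{\log\tau}\tau\quad\text{or}\quad\omega(\tau)=L_0\frac{\log\log\tau}\tau ,
\end{equation}
with $L_0<L$, and $p(x)=p$ for $h=0$. Here $g$ is even in $h$ and locally Lipschitz off $K$, and
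$$0\leqslant g\leqslant1,\qquad g=0\ \text{ for }\theta\leqslant-2,\qquad|\nabla g|\leqslant\tau^2/|h|.$$

Such an exponent satisfies \eqref{1.3} or \eqref{1.4}, respectively. To see this, let $|x-x'|=r=e^{-T}$ be small. If $|h|\leqslant2rT^4$ at both points, then $|p(x)-p(x')|\leqslant(1+o(1))\,\omega(T)$. Otherwise $|h|\geqslant rT^4$ on the whole segment $[x,x']$, and the gradient bound gives $|p(x)-p(x')|\leqslant\gamma T^{-2}=o(\omega(T))$.

Introduce the weight $w(x)=|h|^{p-p(x)}=e^{\tau\omega(\tau)g(x)}\geqslant1$. Since $\omega(\tau)\log\tau\to0$, for each fixed $N$ and small $|h|$ we have
\begin{equation}\label{4.3}
t^{p(x)}\leqslant2w\,t^p\ \text{ for }0\leqslant t\leqslant\frac{\tau^N}{|h|},\qquad w\,t^p\leqslant2t^{p(x)}+\tau^{-N}|h|^{-p}\ \text{ for }t\geqslant0 .
\end{equation}
For the second inequality one considers separately $t$ above and below $\tau^{-N-L_0}/|h|$.

Let $u_0={\rm sign}(h)\,\chi(\theta+3)$. Where $\nabla u_0\neq0$ we have $p(x)=p$ and $|\nabla u_0|\leqslant\gamma/|h|$. As $K$ is removable, \eqref{4.1} shows that $u_0$ has finite energy. For $0<h_*<h_0$ let $\Omega=(-1,2)^{n-1}\times(-h_*,h_*)$. Let $u$ be the minimizer of $\int_\Omega|\nabla v|^{p(x)}/p(x)\,dx$ in $u_0+W_0(\Omega)$, extended by $u_0$ to the strip. It exists by the direct method and is a weak solution of the $p(x)$-Laplace equation. By uniqueness it is odd in $h$, and by truncation $|u|\leqslant1$. Moreover,
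\begin{equation}\label{4.4}
\int_{|h|<h_0}|\nabla u|^{p(x)}dx\leqslant\gamma\quad\text{with $\gamma$ independent of }h_*.
\end{equation}
Off $K$ the exponent is locally Lipschitz, so $u$ is continuous there \cite{A97,FZ}. Hence \emph{to prove that $\Sing u=K$ it suffices to show that $u^*\geqslant1/2$ on $K$ for some $h_*$.}

All cut-off functions $\varphi$ below have finite energy and vanish unless $h>0$ and $\theta>-2$. At such points outside $\Omega$ we have $u=1$. Therefore, if $G$ is Lipschitz and $G(0)=0$, then
\begin{equation}\label{4.5}
\varphi^qG(u-\mathsf c)\in W_0(\Omega)\quad\text{whenever}\quad\mathsf c=1\quad\text{or}\quad\varphi=0\text{ for }h\geqslant h_*.
\end{equation}
From now on the constants $\gamma$ and $c$ never depend on $h_*$.

\subsection{The exponent}

Let $n=2$. We may assume that $L\leqslant p-1$, and we take $q=2$. Choose $\vartheta$ and $L_0<L$ with $s<\vartheta<d(2,p,L_0)$. In particular $\vartheta<2-p$. For $\alpha=L_0/p$, the inequality $\vartheta<d(2,p,L_0)$ is equivalent to $\alpha(2-p)/\vartheta>\alpha-L_0+p-1$. So there are $\alpha>0$ and $\eta\in(0,1)$ such that, with $b=\alpha/\vartheta$,
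\begin{equation}\label{4.6}
p\alpha<L_0<1,\qquad\alpha-L_0-b(2-p)<-(1+\eta)(p-1).
\end{equation}

Let $\lambda=2^{-1/s}$ and $\ell_k=\lambda^k$. Start from $[0,1]$. An interval $I$ of generation $k$ has length $\ell_k$ and two children of length $\ell_{k+1}$, concentric with its two halves. The rest of $I$ consists of two \emph{margins} and a \emph{middle gap}. The limit set $K_0$ has dimension $s$. We put $\delta(y)=\lambda\dist(y,K_0)$. Since $2\lambda^{2-p}<1$, for $I$ of generation $k$ we have
\begin{equation}\label{4.7}
\int_{\{y\in I,\ 0<h<\ell_k,\ \theta>-3\}}h^{-p}dx\leqslant\gamma\sum_{i\geqslant k}2^{i-k}\ell_i^{2-p}\leqslant\gamma\ell_k^{2-p},
\end{equation}
and \eqref{4.1} holds in the same way.

We now introduce curves which start on the axis and spread apart as $h$ grows. Carry out the same construction with the ratio $\lambda^\vartheta<1/2$. Let $\Phi$ be the increasing homeomorphism of $[0,1]$ that maps the first construction onto the second and is affine on all margins and middle gaps. Let $Y(\cdot,\ell_i)$ be a rescaled copy of $\Phi$ on each interval of generation $i$, and the identity elsewhere. Let $Y(\xi,h)$ be affine in $h$ on each $[\ell_{i+1},\ell_i]$. Then $Y(\cdot,h)$ is an increasing homeomorphism, it preserves the intervals of generation $i$ when $h\leqslant\ell_i$, and $|\partial_hY|\leqslant2$. We use $(\xi,h)$ as coordinates of the point $(Y(\xi,h),h)$, and say that this point lies \emph{over} $\xi$.

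Let $I$ be of generation $k\geqslant k_0$, where $k_0$ is large. Put
$$\ell=\ell_k,\qquad H=H_k=k^b\ell_k,\qquad M=M_k=\lceil\log^3k\rceil,\qquad\Lambda=k^{L_0},\qquad\Delta(h)=h^{1-\vartheta}\ell^{\vartheta}.$$
Note that $2H_{k+1}<H_k$. The following facts are immediate from the definition of $Y$.
\begin{itemize}
\item For $\ell\leqslant h\leqslant2H$, the interval $Y(I,h)$ has length $\asymp\Delta(h)$, and $\partial_\xi Y\asymp\Delta(h)/\ell$ on the margins and the middle gap of $I$. For $h\leqslant\ell$ we have $\partial_\xi Y\asymp1$ there.
\item For $\ell\leqslant h\leqslant 2H$ we have $\tau\asymp k$ and $\Delta(h)\geqslant c\,k^{-\alpha}h$. Also $\Delta(H)=k^{-\alpha}H$.
\item At points over $I$ with $h\geqslant\ell$ we have $\theta\geqslant0$.
\end{itemize}
Over $I$ define
$$t=1+M\,\frac{\dist(\xi,\mathbb R\setminus I)}{\text{length of a margin of }I},\qquad z=1+M\Big(2-\frac hH\Big).$$
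Thus the margins correspond to $1\leqslant t\leqslant M+1$, and the heights $H\leqslant h\leqslant2H$ to $1\leqslant z\leqslant M+1$. For $m=1,\dots,M$ the $m$-th pair of \emph{slits} of $I$ is the set
$$\{m\leqslant t\leqslant m+\tfrac12,\ z\geqslant m,\ h>0\}.$$
Let $\mathcal S$ be the union of the slits of all intervals of generations $k\geqslant k_0$. We take the first form of $\omega$ in \eqref{4.2} and, for $h>0$,
$$g(x)=\chi(\theta+1)\,\chi\big(\tau\dist(x,\mathcal S)/h\big).$$
It has the properties required in Section \ref{s4.1}, and $g=0$ on $\mathcal S$ and for $\theta\leqslant-1$.

For each $m$ define a layer, a reference box and a cut-off function:
\begin{gather*}
\Pi_m=\{m<\min(t,z)<m+1,\ h>\ell\},\qquad B_m=\{t>m+1,\ m+\tfrac14<z<m+\tfrac12\},\\
\varphi_m=\chi\big(2(t-m)\big)\,\chi\big(4(z-m)\big)\,\chi(\theta+2).
\end{gather*}
We extend $\varphi_m$ by zero to the points that are not over $I$ or have $h\leqslant0$. The layers are disjoint, and $w\leqslant\gamma\Lambda$ on them. We also need the sets
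$$Q=\{t>m+\tfrac12+k^{\alpha-1}M^2,\ m<z<m+\tfrac12\},\qquad F=\{m+\tfrac58<t<m+\tfrac78,\ z>m,\ h>\ell\}.$$
We claim that
\begin{equation}\label{4.8}
g=1,\quad\text{and hence}\quad w\asymp\Lambda,\quad\text{on }Q\cup F.
\end{equation}
Indeed, the slits that enter $\{t>m+\frac12\}$ lie in $\{t\geqslant m+1,\ z\geqslant m+1\}$. The horizontal distance from $Q\cup F$ to the curves $t=m+\frac12$ is at least $chM/k$, and so is the horizontal distance from $F$ to the curves $t=m+1$. The vertical distance from $Q$ to $\{z\geqslant m+1\}$ is $H/(2M)$. All these are much larger than $h/\tau$, and the curves are Lipschitz graphs over $h$. This proves \eqref{4.8}. Note that $B_m\subset Q$.

The boxes $Q$ and $B_m$, and the column used below, are bounded by two $2$-Lipschitz graphs and have width $\asymp\Delta(H)$. Straightening the horizontal sections maps them onto rectangles with uniformly bounded distortion. So the Poincar\'e inequality holds on them with a constant controlled by their height.

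\subsection{Energy estimates}

\begin{lemma}\label{l4.1}
Let $f\in W^{1,p}(\Pi_m)$, and let $f_0$ be a median of $f$ on $B_m$. Then
$$\int_{h>\ell}w\,|\nabla\varphi_m|^p|f-f_0|^p\,dx\leqslant\gamma\int_{\Pi_m}w\,|\nabla f|^p\,dx .$$
\end{lemma}

\begin{proof}
We may take $f_0=0$. Since $|B_m|\asymp|Q|$, the Poincar\'e inequality gives
\begin{equation}\label{4.9}
\int_Q|f|^pdx\leqslant\gamma(H/M)^p\int_Q|\nabla f|^pdx .
\end{equation}
For $h>\ell$, the gradient of $\varphi_m$ is supported in the $m$-th slits and in $Q'=\{t>m+\frac12,\ m<z<m+\frac12\}$.

On $Q'$ we have $|\nabla\varphi_m|\leqslant\gamma M/H$. The set $Q'\setminus Q$ consists of two strips of width $\asymp HM/k$. Comparing them along horizontal lines with adjacent strips of the same width in $Q$, we get
$$\int_{Q'}|f|^pdx\leqslant\gamma\int_Q|f|^pdx+\gamma(HM/k)^p\int_{Q'}|\nabla f|^pdx .$$
Multiply this by $\Lambda(M/H)^p$ and use \eqref{4.8}, \eqref{4.9} and $\Lambda M^{2p}k^{-p}\leqslant1$. The required bound on $Q'$ follows.

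On the slits $w=1$ and $|\nabla\varphi_m|\leqslant\gamma M/\Delta(h)$. At each height, a slit and the neighbouring component of $F$ lie in a horizontal segment of $\Pi_m$ of length $\asymp\Delta(h)/M$, and $F$ occupies a fixed fraction of it. Hence the contribution of the slits is at most
\begin{equation}\label{4.10}
\gamma\int_{\Pi_m}|\nabla f|^pdx+\gamma\int_F\Big(\frac M{\Delta(h)}\Big)^p|f|^pdx\leqslant\gamma\int_{\Pi_m}|\nabla f|^pdx+\gamma M^pk^{p\alpha}\int_Fh^{-p}|f|^pdx .
\end{equation}
On $F$ we have $dx\asymp\ell^{\vartheta-1}h^{1-\vartheta}d\xi\,dh$. Let $\psi(h)=f(Y(\xi,h),h)$, so that $|\psi'|\leqslant\gamma|\nabla f|$, and let $h_m$ be the height at which $z=m$. Since $2-\vartheta-p>0$, Hardy's inequality gives
$$\int_\ell^{h_m}|\psi|^ph^{1-\vartheta-p}dh\leqslant\gamma\int_\ell^{h_m}|\psi'|^ph^{1-\vartheta}dh+\gamma H^{2-\vartheta-p}|\psi(h_m)|^p .$$
We estimate $|\psi(h_m)|^p$ by the one-dimensional trace inequality on the segment $m<z<m+\frac12$, which lies in $Q$. Integrating in $\xi$ and using \eqref{4.9}, we obtain
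$$\int_Fh^{-p}|f|^pdx\leqslant\gamma\int_F|\nabla f|^pdx+\gamma MH^{-p}\int_Q|f|^pdx\leqslant\gamma\int_{F\cup Q}|\nabla f|^pdx .$$
By \eqref{4.6} we have $M^pk^{p\alpha}\leqslant\Lambda$. It remains to insert this in \eqref{4.10} and to use \eqref{4.8}.
\end{proof}

Choose $h_*=H_{k_1}$, where $k_1>k_0$ will be fixed below. Let $\mathsf c=\mathsf c(I,m)$ be a median of $u$ on $B_m$. If $k\leqslant k_1$, then $B_m$ lies above $\Omega$ and $\mathsf c=1$. If $k>k_1$, then $\varphi_m=0$ for $h\geqslant h_*$. So \eqref{4.5} always applies. Put
$$\varepsilon_k=k^{-1-\eta},\qquad V(v)=\int_0^v\frac{d\sigma}{(\varepsilon_k+|\sigma|)^{1/p}},\qquad\mathcal E(I,m)=\int\frac{\varphi_m^2\,|\nabla u|^{p(x)}}{\varepsilon_k+|u-\mathsf c|}\,dx .$$

\begin{lemma}\label{l4.2}
Let $I$ be of generation $k\geqslant k_0$, let $I'$ be a child of $I$, and let $\mathsf c=\mathsf c(I,m)$, $\mathcal E=\mathcal E(I,m)$. There is an index $m'$ such that $\mathsf c'=\mathsf c(I',m')$ satisfies
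\begin{equation}\label{4.11}
|V(\mathsf c'-\mathsf c)|^p\leqslant\gamma M\,k^{\alpha-L_0-b(2-p)}\big(1+\ell^{p-2}\mathcal E\big).
\end{equation}
If moreover $|\mathsf c'-\mathsf c|\leqslant\varepsilon_k$, then
\begin{equation}\label{4.12}
\mathcal E(I',m')\leqslant\gamma\log^2k\,\big(M^{-1}\mathcal E+M^p\ell^{2-p}\big).
\end{equation}
\end{lemma}

\begin{proof}
Primes will refer to $I'$. Let $f=V(u-\mathsf c)$, so that $|\nabla f|^p=|\nabla u|^p/(\varepsilon_k+|u-\mathsf c|)$. The set $U=\{\varphi_m=1,\ h>\ell'\}$ has area at most $\gamma H^2$. By \eqref{4.3} with $N$ large,
\begin{equation}\label{4.13}
\int_Uw|\nabla f|^pdx\leqslant2\mathcal E+\gamma\varepsilon_k^{-1}k^{-N}\ell^{-p}H^2\leqslant2\mathcal E+\ell^{2-p}.
\end{equation}
The $M'\geqslant M$ disjoint layers of $I'$ lie in $U$. Choose $m'$ so that
\begin{equation}\label{4.14}
\int_{\Pi'_{m'}}w|\nabla f|^pdx\leqslant M^{-1}\big(2\mathcal E+\ell^{2-p}\big).
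\end{equation}

Let $\mathcal C$ be the column over the middle third of the middle gap of $I'$, with $h>H'$ and $z>m+\frac14$. No slit lies over that gap, so $g=1$ on $\mathcal C$. The sets $B_m$, $\mathcal C$ and $B'_{m'}$ lie in $U$, and $w\asymp\Lambda$ on them. The column meets each of the two boxes in a set of area $\asymp\Delta(H)H/M$. The medians of $f$ on $B_m$ and $B'_{m'}$ are $0$ and $f_0=V(\mathsf c'-\mathsf c)$. The Poincar\'e inequality on the three sets gives
$$|f_0|^p\leqslant\gamma\,\frac{MH^{p-1}}{\Delta(H)\Lambda}\int_Uw|\nabla f|^pdx .$$
Since $H^{p-1}/\Delta(H)=k^{\alpha-b(2-p)}\ell^{p-2}$, estimate \eqref{4.11} follows from \eqref{4.13}.

Now let $|\mathsf c'-\mathsf c|\leqslant\varepsilon_k$. Write $\varphi=\varphi'_{m'}$ and $v=u-\mathsf c'$. We test \eqref{1.5} by $\varphi^2G(v)$, where $G(v)={\rm sign}(v)\log(1+|v|/\varepsilon_{k+1})$. For $|v|\leqslant2$ we have $|G|/G'\leqslant\gamma|v|\log k$. As $p(x)\leqslant2$, Young's inequality gives
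$$\mathcal E(I',m')\leqslant\gamma\log^2k\int\frac{(|\nabla\varphi|\,|v|)^{p(x)}}{\varepsilon_{k+1}+|v|}\,dx .$$
For $h<\ell'$, the gradient of $\varphi$ is supported in the slits and in $\{-2\leqslant\theta\leqslant-1\}$, where $p(x)=p$. By \eqref{4.7}, this part of the integral is at most $\gamma M^p\ell^{2-p}$.

For $h>\ell'$ we use the first inequality in \eqref{4.3}. For $\sigma$ between $\mathsf c'$ and $u$ we have $\varepsilon_k+|\sigma-\mathsf c|\leqslant2\varepsilon_k+|v|$. Hence $|v|^p/(\varepsilon_{k+1}+|v|)\leqslant\gamma|f-f_0|^p$, and this part is at most $\gamma\int_{h>\ell'}w|\nabla\varphi|^p|f-f_0|^pdx$. Lemma \ref{l4.1} and \eqref{4.14} now give \eqref{4.12}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $I_{k_0}\supset I_{k_0+1}\supset\dots$ be the intervals containing a given point $y_0\in K_0$. Take $m_{k_0}=1$, and choose the subsequent indices $m_k$ by Lemma \ref{l4.2}. Put
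$$\mathsf c_k=\mathsf c(I_k,m_k),\qquad e_k=M_k^{-3}\ell_k^{p-2}\,\mathcal E(I_k,m_k).$$
If $k_0$ is large, \eqref{4.12} shows that
\begin{equation}\label{4.15}
|\mathsf c_{k+1}-\mathsf c_k|\leqslant\varepsilon_k\quad\text{implies}\quad e_{k+1}\leqslant\tfrac12e_k+\gamma_0 ,
\end{equation}
with a fixed constant $\gamma_0$. Fix such a $k_0$. By \eqref{4.4} there is $A\geqslant2\gamma_0$, independent of $k_1$ and $y_0$, with $e_{k_0}\leqslant A$. We have $V(\varepsilon_k)^p\geqslant\frac12k^{-(1+\eta)(p-1)}$. By \eqref{4.6} and \eqref{4.11} we can therefore fix $k_1$ so large that
$$e_k\leqslant A\quad\text{implies}\quad|\mathsf c_{k+1}-\mathsf c_k|\leqslant\varepsilon_k\qquad\text{for }k\geqslant k_1,$$
and also $\sum_{k\geqslant k_1}\varepsilon_k\leqslant\frac12$. For $k<k_1$ we have $\mathsf c_{k+1}=\mathsf c_k=1$. By induction and \eqref{4.15}, $e_k\leqslant A$ and $\mathsf c_k\geqslant\frac12$ for all $k$. The reference boxes shrink to the point $(y_0,0)$, so $u^*(y_0,0)\geqslant\frac12$. This proves Theorem \ref{th2}.

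\section{Singular solutions for $n\geqslant3$, proof of Theorem \ref{th3}}

We use the scheme of Section \ref{s4.1} with $q=p+1$ and the second form of $\omega$. Choose $\eta\in(0,1)$ and $L_0$ with
\begin{equation}\label{5.1}
p(1+3\eta)<L_0<L.
\end{equation}
Distances in $\mathbb R^{n-1}$ are taken in the maximum norm, and $\delta(y)=\dist(y,K_0)$.

\subsection{The Cantor set and a Hardy inequality}

Define $\ell_0=1$ and $\ell_{k+1}=\lambda_k\ell_k$, where
$$2^{n-1}\lambda_k^{n-p}=e^{-\sigma_k},\qquad\sigma_k=\log^{-\eta}(k+3).$$
The ratios $\lambda_k$ increase to a limit smaller than $1/2$. Starting from $[0,1]^{n-1}$, keep in each cube of generation $k$ the $2^{n-1}$ corner cubes of side $\ell_{k+1}$. Since $\sigma_k\to0$, the limit set $K_0$ has Hausdorff dimension $n-p$, by the mass distribution principle.

The gaps $d_k=\ell_k-2\ell_{k+1}\asymp\ell_k$ decrease. If $d_k<2r\leqslant d_{k-1}$, the components of $\{\delta<r\}$ are the cubes $I(r)=\{\dist(y,I)<r\}$, with $I$ of generation $k$. Such a cube contains $2^{(n-1)(i-k)}$ cubes of generation $i$, and
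$$2^{(n-1)(i-k)}\ell_i^{n-p}\leqslant\ell_k^{n-p}e^{-(i-k)\sigma_i}.$$
Hence, for a component $Q$ of $\{\delta<r\}$ with $r\asymp e^{-T_0}$, and for $T\geqslant T_0$,
\begin{equation}\label{5.2}
\int_{\{y\in Q,\ \theta>-3,\ T<\tau<T+1\}}|h|^{-p}dx\leqslant\gamma\,r^{n-p}\exp\big(-c\,(T-T_0)\log^{-\eta}T\big).
\end{equation}
In particular \eqref{4.1} holds. The next lemma is the only place where $n\geqslant3$ is needed.

\begin{lemma}\label{l5.1}
There is $c_1\in(0,1)$ with the following property. Let $0<r'<r$ be small, let $Q$ be a component of $\{\delta<r\}$, and let $f$ be locally Lipschitz on $\overline Q\cap\{\delta\geqslant c_1r'\}$. If $\mathsf c$ is the mean of $f$ over $\partial Q$, then
$$\int_{Q\cap\{\delta>r'\}}|f-\mathsf c|^p\delta^{1-p}dy\leqslant\gamma\Big(\log\log\frac1{r'}\Big)^{\eta p}\int_{Q\cap\{\delta>c_1r'\}}|\nabla f|^p\delta\,dy .$$
\end{lemma}

\begin{proof}
Let $Q=I_0(r)$ with $I_0$ of generation $k$, and let $k'\geqslant k$ be the first index with $\ell_{k'}\leqslant r'$. For a cube $I\subset I_0$ of generation $i\in[k,k']$, let $A_I$ be $I(d_{i-1}/2)$ with the closures of the cubes $I'(d_i/4)$ removed, where $I'$ runs over the children of $I$. For $I=I_0$ we use $Q$ as the outer cube.

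Each $A_I$ is a cube with $2^{n-1}$ cubic holes, and all sizes and mutual distances are $\asymp\ell_i$. As $n-1\geqslant2$, it is connected, and the Poincar\'e and trace inequalities hold on it with uniform constants. On $A_I$ we have $\delta\asymp\ell_i$. These sets have bounded overlap, cover $Q\cap\{\delta>r'\}$, and lie in $Q\cap\{\delta>c_1r'\}$. Also $|A_I\cap A_{I'}|\asymp\ell_i^{n-1}$ for a child $I'$.

Let $f_I$ be the mean of $f$ over $A_I$. Summing over the cubes of generation $i$, put
$$x_i^p=\sum\ell_i^{n-p}|f_I-\mathsf c|^p,\qquad e_i^p=\sum\int_{A_I}|\nabla f|^p\delta\,dy .$$
The trace inequality gives $x_k\leqslant\gamma e_k$. The Poincar\'e inequality gives
$$\ell_i^{n-p}|f_{I'}-f_I|^p\leqslant\gamma\int_{A_I\cup A_{I'}}|\nabla f|^p\delta\,dy .$$
By Minkowski's inequality, $x_{i+1}\leqslant e^{-\sigma_{k'}/p}x_i+\gamma(e_i+e_{i+1})$. Taking $\ell^p$ norms in $i$, we get $\sum x_i^p\leqslant\gamma\sigma_{k'}^{-p}\sum e_i^p$. The left-hand side in the lemma is at most $\gamma\sum(x_i^p+e_i^p)$, and $k'\leqslant\gamma\log\frac1{r'}$.
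\end{proof}

\subsection{The exponent}

For $h>0$ put
$$j(\tau)=(\log\tau)^{1+2\eta},\qquad\rho=\tau+j(\tau)\min(\theta,1),\qquad g=g_0(M\rho)\,\chi(\theta+2).$$
Here $g_0:\mathbb R\to[0,1]$ is a fixed $1$-periodic Lipschitz function, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\frac34]$. The integer $M$ will be chosen below. In this section $\gamma$ and $c$ do not depend on $M$, whereas the meaning of ``large'' and ``small'' may depend on it. For small $h_0$, the function $g$ has the properties required in Section \ref{s4.1}. On vertical lines
\begin{equation}\label{5.3}
\frac{\partial\rho}{\partial\log h}\in[j/2,\,j]\ \text{ for }|\theta|<1,\qquad\frac{\partial\rho}{\partial\log h}\in[-2,-1]\ \text{ for }\theta>1 .
\end{equation}
Moreover $|\nabla\rho|\leqslant\gamma j/h$ in the first region and $|\nabla\rho|\leqslant\gamma/h$ in the second. Thus a level set of $\rho$ consists of horizontal caps, each with a skirt that runs inwards and downwards from its rim.

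For large $a$ define $\tau_a$ by $\tau_a+j(\tau_a)=a$, and put $h_a=e^{-\tau_a}$, $r_a=h_a/e$. By \eqref{5.3}, the conditions $\theta>-1$ and $\rho>a$ imply $h<h_a$ and $\delta<r_a$. For a component $Q$ of $\{\delta<r_a\}$ let
$$U(a,Q)=\{y\in Q,\ h>0,\ \theta>-1,\ \rho>a\}.$$

Fix a large $a\in M^{-1}\mathbb N$, and write $a_t=a+t/M$ and $j=j(a)$. Let $Q'\subset Q''\subset Q$ be components of $\{\delta<r_{a_1}\}$, $\{\delta<r_{a_{1/2}}\}$ and $\{\delta<r_a\}$. Put
$$\Pi=U(a,Q)\cap\{\rho<a_1\},\qquad\Pi_0=\Pi\cap\{\rho<a_{1/4}\},\qquad\Gamma=\{y\in Q'',\ \theta>0,\ a_{1/2}<\rho<a_{3/4}\}.$$
On $\Pi$ we have $\tau\asymp a$ and $j(\tau)\asymp j$. Further, $g=1$ on $\Pi_0$ and $g=0$ on $\Gamma$.

\begin{lemma}\label{l5.2}
There is $\mathsf c\in[-1,1]$ such that
\begin{equation}\label{5.4}
\int_\Gamma|u-\mathsf c|^p|M\nabla\rho|^pdx\leqslant\gamma\int_\Pi w|\nabla u|^pdx .
\end{equation}
If $h_{a_1}\geqslant h_*$, one can take $\mathsf c=1$.
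\end{lemma}

\begin{proof}
The closure of $\Pi$ is a compact subset of $\{h>0\}$. By mollification we may assume that $u$ is smooth, and pass to the limit in $\mathsf c$ at the end.

Let $b\in(a,a_{1/4})$, and let $Q_b$ be the component of $\{\delta<r_b\}$ containing $Q''$. Put $r'=e^{-a-1}$. For $y\in\overline Q_b$ with $\delta(y)\geqslant c_1r'$, we have $\rho\geqslant b$ at $\theta=1$ and $\rho<a$ at $\theta=-1$. So there is a unique height $H_b(y)$ with $-1<\theta\leqslant1$ and $\rho=b$. By \eqref{5.3},
$$|\nabla H_b|\leqslant\gamma,\qquad\partial_bH_b\asymp\delta/j,\qquad|\partial_bh_b|\asymp h_a,\qquad H_b=h_b\ \text{ on }\partial Q_b .$$
Hence $f_1(y)=u(y,h_b)$ and $f_2(y)=u(y,H_b(y))$ agree on $\partial Q_b$. Let $\mathsf c$ be their mean over $\partial Q_b$. If $h_{a_1}\geqslant h_*$, the rim $\partial Q_b\times\{h_b\}$ lies above $\Omega$, and $\mathsf c=1$.

A point of $\Gamma$ with $\theta\geqslant1$ is joined to $(y,h_b)$ by a vertical segment in $\Pi$. Its length is at most $\gamma h_a/M$, and $|M\nabla\rho|\leqslant\gamma M/h_a$ on it. A point of $\Gamma$ with $0<\theta<1$ has $\log\frac1\delta<\rho<a+1$, so $\delta>r'$. It is joined to $(y,H_b(y))$ by a vertical segment in $\Pi$ of length at most $\gamma\delta/(Mj)$, on which $|M\nabla\rho|\leqslant\gamma Mj/\delta$. Integration along vertical lines shows that the left-hand side of \eqref{5.4} is at most
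$$\gamma\int_\Pi|\nabla u|^pdx+\gamma\Big(\frac M{h_a}\Big)^{p-1}\int_{Q_b}|f_1-\mathsf c|^pdy+\gamma(Mj)^{p-1}\int_{Q_b\cap\{\delta>r'\}}|f_2-\mathsf c|^p\delta^{1-p}dy .$$
By the Poincar\'e inequality on $Q_b$ and Lemma \ref{l5.1}, the last two terms are at most $\gamma J(b)$, where
$$J(b)=M^{p-1}h_a\int_{Q_b}|\nabla u(y,h_b)|^pdy+(Mj)^{p-1}(\log a)^{\eta p}\int_{Q_b\cap\{\delta>c_1r'\}}|\nabla u(y,H_b)|^p\delta\,dy .$$
Changing variables from $b$ to $h$, we find
$$4M\int_a^{a_{1/4}}J(b)\,db\leqslant\gamma\big(Mj\log^\eta a\big)^p\int_{\Pi_0}|\nabla u|^pdx .$$
On $\Pi_0$ we have $w=(\log\tau)^{L_0}$. By \eqref{5.1} this exceeds $(Mj\log^\eta a)^p$ for large $a$. It remains to choose $b$ for which $J(b)$ does not exceed its average.
\end{proof}

\subsection{Decay of the energy}

Put
$$E(a,Q)=\int_{U(a,Q)}|\nabla u|^{p(x)}dx,\qquad E(a)=\max_QE(a,Q),\qquad\beta(a)=h_a^{n-p}\tau_a^{-2p}.$$

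\begin{lemma}\label{l5.3}
For a suitable $M$ there are $a^0$ and $A$, independent of $h_*$, such that $E(a)\leqslant A\beta(a)$ for all $a\in M^{-1}\mathbb N$ with $a\geqslant a^0$.
\end{lemma}

\begin{proof}
Let $T=\tau_a+j(\tau_a)/4$. For large $a$ and $\tau\geqslant T-2$ we have $\tau-\tau_a\geqslant j(\tau)/5$. So the exponential factor in \eqref{5.2} is at most $\exp(-c\log^{1+\eta}\tau)$, which decays faster than any power of $\tau$. Since $h^{-p(x)}\leqslant\tau h^{-p}$, it follows that
\begin{equation}\label{5.5}
\int_{\{y\in Q,\ \theta>-2,\ \tau>T-2\}}|h|^{-p(x)}dx\leqslant\gamma\beta(a).
\end{equation}
Apply \eqref{2.1} to $v=u-1$ and the cut-off function $\chi(\theta+2)\chi(\tau-T+2)\mathbf 1_Q(y)\mathbf 1_{\{h>0\}}$. On its support $\delta<r_a$, so it has no jump over $\partial Q$, and \eqref{4.5} applies. By \eqref{5.5},
\begin{equation}\label{5.6}
\int_{U(a,Q)\cap\{\tau>T-1\}}|\nabla u|^{p(x)}dx\leqslant\gamma\beta(a).
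\end{equation}

Next consider
$$\varphi=\chi\big(4M(\rho-a_{1/2})\big)\,\chi(T-\tau)\,\mathbf 1_{Q''}(y)\,\mathbf 1_{\{h>0\}}.$$
If $\tau\leqslant T$ and $\theta\leqslant\frac12$, then $\rho\leqslant T+j(T)/2\leqslant a$. Hence $\theta>\frac12$ and $\delta<r_{a_{1/2}}$ wherever $\varphi\ne0$, and $\varphi$ is Lipschitz. It equals $1$ on $U(a_1,Q')\cap\{\tau\leqslant T-1\}$.

Suppose that $h_{a_1}\geqslant h_*$ or $h_a\leqslant h_*$. Then, by \eqref{4.5}, we may use \eqref{2.1} with $v=u-\mathsf c$, where $\mathsf c$ is given by Lemma \ref{l5.2}. The derivative of the first factor of $\varphi$ contributes only on $\Gamma$, where $p(x)=p$. The contribution of the second factor is estimated by \eqref{5.5}. Adding \eqref{5.6} and using \eqref{5.4}, we get
$$E(a_1,Q')\leqslant\gamma\int_\Pi w|\nabla u|^pdx+\gamma\beta(a).$$
By \eqref{4.3} with $N=2p+1$ and by \eqref{5.2},
$$\int_\Pi w|\nabla u|^pdx\leqslant2\int_\Pi|\nabla u|^{p(x)}dx+\gamma\beta(a).$$
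The sets $\Pi$ and $U(a_1,Q')$ are disjoint subsets of $U(a,Q)$. Therefore
$$E(a_1,Q')\leqslant\gamma\big(E(a,Q)-E(a_1,Q')\big)+\gamma\beta(a).$$
This gives
$$E(a_1)\leqslant\nu E(a)+\beta(a),\qquad\nu=\frac\gamma{1+\gamma}<1,$$
with $\nu$ independent of $M$. At most one $a\in M^{-1}\mathbb N$ satisfies $h_{a_1}<h_*<h_a$, and for it we use $E(a_1)\leqslant E(a)$.

Since $\tau_{a_1}-\tau_a\leqslant1/M$, we have $\beta(a)\leqslant e^{(n+p)/M}\beta(a_1)$. Choose $M$ with $\nu e^{(n+p)/M}<1$, and then $a^0$ so large that the above estimates hold for $a\geqslant a^0$. By \eqref{4.4}, $E(a^0)$ is bounded independently of $h_*$. Iterating the inequality for $E(a)/\beta(a)$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Let $y_0\in K_0$. For large integers $i$ consider the boxes
$$D_i=\{|y-y_0|<e^{-i-3},\ e^{-i-2}<h<e^{-i}\}.$$
On $D_i$ we have $\theta>1$. Choose $a\in M^{-1}\mathbb N$ with $i-1\leqslant\tau_a\leqslant i$. Then $D_i$ lies in one of the sets $U(a,Q)$, and Lemma \ref{l5.3} gives
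$$\int_{D_i}|\nabla u|^pdx\leqslant E(a)+|D_i|\leqslant\gamma(A+1)\,e^{-i(n-p)}i^{-2p}.$$
Since $|D_i\cap D_{i+1}|\asymp|D_i|$, the Poincar\'e inequality shows that the means of $u$ over $D_i$ and $D_{i+1}$ differ by at most $\gamma(A+1)^{1/p}i^{-2}$.

Choose $i_1$ so large that the sum of these bounds over $i\geqslant i_1$ is at most $\frac12$, and take $h_*=e^{-i_1-2}$. Then $u=1$ on $D_{i_1}$, so the mean of $u$ over $D_i$ is at least $\frac12$ for every $i\geqslant i_1$. Thus $u^*\geqslant\frac12$ on $K$. By Section \ref{s4.1}, $\Sing u=K$, and Theorem \ref{th3} is proved.

\end{document}
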